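# Geometric Thickness Is ∃ℝ-Complete on Graphs of Bounded Pathwidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** The geometric thickness of a graph is the least number of crossing-free layers in a straight-line drawing of it. Depian, Fink, Firbas, Ganian and Nöllenburg asked whether it can be computed in polynomial time on graphs of bounded treewidth, as is the case when edges may be curves. We show that it cannot, unless P = NP. In fact, deciding whether two layers suffice is complete for the existential theory of the reals on simple graphs of pathwidth at most 80. The same holds for every fixed number $\ell\ge 2$ of layers, with a pathwidth bound depending only on $\ell$.

## 1 Introduction

A non-planar graph can be drawn by distributing its edges over several crossing-free layers. The least number of layers needed is the *thickness* of the graph if edges may be curves, and its *geometric thickness* [4] if they must be straight. The two numbers can be arbitrarily far apart [7]. In both models it is NP-hard to decide whether two layers suffice [6, 12]. For multigraphs and any fixed number of at least 30 layers, Förster et al. [9] proved that the geometric problem is complete for $\exists\mathbb R$, the class of the existential theory of the reals.

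Depian et al. [3] began the parameterized study of geometric thickness and gave fixed-parameter algorithms for the vertex cover number and the feedback edge number. For treewidth, they pointed out a gap between the two models. Dujmović and Wood [5] showed that graphs of treewidth $k$ need at most $\lceil k/2\rceil$ layers in either model. With Courcelle's theorem [2], this yields a linear-time algorithm for thickness on graphs of bounded treewidth. For geometric thickness, even an algorithm with running time $|V(G)|^{f(\mathrm{tw})}$ was left as a main open question in [3].

### 1.1 Contributions

We answer this question in the negative. Restricting the pathwidth does not lower the complexity of the problem at all.

**Theorem 1.** *Geometric Thickness is $\exists\mathbb R$-complete for $\ell=2$ layers and simple graphs of pathwidth at most 80.*

A general reduction that adds one layer at a time then covers all remaining values of $\ell$.

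**Theorem 2.** *For every fixed $\ell\ge2$ there is a constant $k_\ell$ such that Geometric Thickness with $\ell$ layers is $\exists\mathbb R$-complete on simple graphs of pathwidth at most $k_\ell$.*

One layer is planarity testing, and by [5] the constant $k_\ell$ must grow with $\ell$. Since $\mathsf{NP}\subseteq\exists\mathbb R$, Theorem 1 has the following consequence.

**Corollary 1.** *Unless $\mathsf P=\mathsf{NP}$, there is no function $f$ for which Geometric Thickness can be solved in time $|V(G)|^{f(\mathrm{tw}+\ell)}$. Unless $\mathsf{NP}=\exists\mathbb R$, the problem is not in $\mathsf{NP}$ on graphs of pathwidth at most 80.*

Reductions for $\exists\mathbb R$ usually connect each variable to the constraints that use it, which creates large treewidth. In ours, variables and constraints communicate through crossings. A *frame* forces a fan of edges with alternating colors, and the directions of these edges represent the variables. Each constraint is a separate narrow graph that runs across the whole fan. It is attached only at its two ends and at the apex of the fan. No edge can cross two consecutive edges of the fan, so we replace each long line of a constraint by a chain of overlapping triangles that is forced to contain a line.

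The closest earlier results are the NP-hardness of 1-planarity [1], geometric 1-planarity [8] and the crossing number [10] on graphs of bounded pathwidth. Letting narrow parts of a graph interact through crossings is also the principle behind [10]. Our algebraic starting point adapts Shor's normal form and the replacement of constructed points by small intervals from the proof of Mnëv's theorem [13, 14]; see also [11] for allowable sequences. The ties of Section 3 play the role of the uncrossable multi-edges in [9]. Forcing the color of an edge by blocking the other colors is used in [3, 6].

### 1.2 Preliminaries

All graphs are simple, and $[n]=\{1,\dots,n\}$. An *$\ell$-layer drawing* is a straight-line drawing with an $\ell$-coloring of the edges in which edges of the same color meet only in common endpoints.

> **Geometric Thickness (GT)**
> **Input:** A graph $G$ and an integer $\ell$.
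> **Question:** Does $G$ have an $\ell$-layer drawing?

Small perturbations preserve $\ell$-layer drawings, so we may assume general position. Each color class is planar, and hence has no $K_5$- or $K_{3,3}$-minor. We often use the following elementary fact.

**Observation 1.** *Let $s,t$ lie on the same side of the line $uv$, in general position. The paths $usv$ and $utv$ do not cross if and only if the triangles $usv$ and $utv$ are nested. In that case the region between the two paths is the union of the triangles $ust$ and $vst$.*

GT belongs to $\exists\mathbb R$ [9]. The only other result we use is the following theorem of Mnëv and Shor [13, 14]: it is $\exists\mathbb R$-hard to decide, given a clockwise or counterclockwise orientation for every triple of $[n]$, whether there are $n$ points in the plane with these orientations.

## 2 Arithmetic with Four Lines

In this section, we establish the hardness of an intermediate problem. Its instances consist of many arrangements of four lines that interact only through the left-to-right order of their crossings.

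> **Synchronized Wiring**
> **Input:** An integer $m$ and a list of *diagrams*. Each diagram has four *wires* of its own and linear orders $\pi_0,\dots,\pi_m$ on them. In each *step* $i\in[m]$, at most one diagram has $\pi_{i-1}\ne\pi_i$, and it changes by swapping two consecutive wires.
> **Question:** Are there reals $t_0<\dots<t_m$ and an affine function $L_T$ for every wire $T$ such that, for every diagram and every $i$, the values $L_T(t_i)$ strictly decrease along $\pi_i$?

We start from a variant of Shor's normal form. An *ordered program* is a sequence of symbols together with a linear order $\prec$ on them. Each symbol is an *input*, or a *gate* $v=u+u'$ or $v=u\cdot u'$, where $u,u'$ are earlier symbols with $u\prec u'\prec v$. The program is *feasible* if the inputs can be given values greater than 1 so that all values strictly increase along $\prec$.

**Lemma 1.** *Feasibility of ordered programs is $\exists\mathbb R$-hard.*

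*Proof.* We reduce from realizing the orientations of triples. Take inputs $A_i,B_i,X_i,Y_i$ for $i\in[n]$, and regard $(X_i-A_i,\,Y_i-B_i)$ as the $i$-th point. The condition for a triple $\tau$ expands to $P_\tau>Q_\tau$, where each side is a sum of twelve products of $A_i$ or $X_i$ with $B_j$ or $Y_j$. Create one gate for each of the $4n^2$ such products. For each $\tau$, take two more inputs $C_\tau,C'_\tau$ and compute, adding one term at a time from the left,
$$S_\tau=C_\tau+P_\tau+C'_\tau,\qquad S'_\tau=C'_\tau+Q_\tau+C_\tau .$$

Substitute $X_i=A_i+1$ and $Y_i=B_i+1$, which puts all points at $(1,1)$. Every symbol becomes a multilinear polynomial in the variables $A,B,C,C'$. These polynomials are pairwise distinct, except that $S_\tau=S'_\tau$. Fix the variables one by one to integers greater than 1 so that distinct polynomials stay distinct. Each pair of polynomials excludes at most one value of the current variable, so this takes polynomial time. Let $\prec$ sort the symbols by the resulting values, with $S'_\tau\prec S_\tau$.

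A feasible assignment has $P_\tau>Q_\tau$ for all $\tau$, so it realizes the orientations. Conversely, shrink a realization into a tiny neighborhood of $(1,1)$, and keep the chosen values of $A,B,C,C'$. All strict inequalities between the values above persist, and now $S'_\tau<S_\tau$. ∎

**Lemma 2.** *Synchronized Wiring is $\exists\mathbb R$-hard.*

*Proof.* **Four lines.** Consider tuples $s=(s_{ij})_{1\le i<j\le4}$ in which entries that share an index are distinct, and let
$$\rho(s)=\frac{(s_{12}-s_{14})(s_{23}-s_{24})(s_{13}-s_{34})}{(s_{12}-s_{24})(s_{23}-s_{34})(s_{13}-s_{14})}.$$
Suppose that lines $L_1,\dots,L_4$ with distinct slopes $\sigma_i$ cross at the abscissae $s_{ij}$. Then
$$(\sigma_i-\sigma_4)(s_{ij}-s_{i4})=(\sigma_j-\sigma_4)(s_{ij}-s_{j4})\qquad(1\le i<j\le3).$$
Multiplying these equations gives the classical relation $\rho(s)=1$. Conversely, if $\rho(s)=1$, they have a solution with $\sigma_4=0$ and $\sigma_1=1$. The lines $L_4=0$ and $L_i(x)=\sigma_i(x-s_{i4})$ then cross at the abscissae $s_{ij}$.

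Each entry occurs once in the numerator and once in the denominator, so $\rho$ is invariant under Möbius transformations. As a function of one entry $y$, it has the form $\kappa\,(y-y')/(y-y'')$, where $y',y''$ share an index. Hence every partial derivative is nonzero, and its sign depends only on the order of the entries that share an index.

**Gates.** Take an ordered program and add three inputs named $0,1,\infty$, with $0\prec1$ below and $\infty$ above all other symbols. Starting from the order $1,2,3,4$, a gate uses six labeled swaps:

| gate | swaps | labels |
|---|---|---|
| $v=u\cdot u'$ | $12,\ 13,\ 23,\ 14,\ 24,\ 34$ | $0,\ 1,\ u,\ u',\ v,\ \infty$ |
| $v=u+u'$ | $23,\ 13,\ 24,\ 14,\ 12,\ 34$ | $0,\ u,\ u',\ v,\ \infty,\ \infty$ |

Each swap exchanges consecutive wires, and the last two swaps of the second row commute. Substituting the labels for the entries gives
$$\rho=\frac{u'(v-u)}{v(u'-1)}\qquad\text{and}\qquad\rho=\frac{u'}{v-u},$$
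respectively. In both cases, $\rho=1$ is equivalent to the gate equation. We call the swap labeled $v$ the *output swap*.

**The instance.** For every gate $g$, create two diagrams $g^+$ and $g^-$ with these swaps. Group the steps by label, in the order $\prec$. The group of a symbol consists of a left, a middle and a right block.

- The middle block of an input is one step without a swap.
- The middle block of a gate $g$ consists of its two output swaps. The one of $g^+$ is on the side towards which $\rho$ decreases in this entry.
- Every other swap of $g^+$ goes into the outer block of its label on the side towards which $\rho$ increases in this entry. The corresponding swap of $g^-$ goes into the opposite outer block.

These sides are determined by $\prec$. The order within an outer block is arbitrary.

**A solution makes the program feasible.** Let $I_v$ be the open interval spanned by the steps of the middle block of $v$. Two lines of a diagram cross within the step that swaps them, so every diagram yields a tuple with $\rho=1$.

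We choose $v^*\in I_v$ for each symbol, arbitrarily for inputs and in program order for gates. For a gate $g$ with output $v$, let $f(y)$ be the value of $\rho$ when the output entry is $y\in I_v$ and every other entry is the value chosen for its label. By monotonicity and the choice of blocks, $f<1$ at the output crossing of $g^+$, and $f>1$ at that of $g^-$. Both crossings lie in $I_v$, so some $v^*\in I_v$ has $f(v^*)=1$.

The Möbius transformation sending $0^*,1^*,\infty^*$ to $0,1,\infty$ is increasing on $[0^*,\infty^*)$. It turns the chosen values into a feasible assignment.

**A feasible program gives a solution.** Map the values, including $0,1,\infty$, into $[0,1]$ by $y\mapsto y/(1+y)$, and call the images $v^*$. Number the symbols in program order, with $0,1,\infty$ first, and choose $0<\varepsilon_1\ll\varepsilon_2\ll\dots\ll1$. Give the outer swaps of the $k$-th symbol $v$ abscissae in the prescribed order, on the prescribed side of $v^*$, at distances between $\varepsilon_k$ and $2\varepsilon_k$ from it. A step without a swap gets the abscissa $v^*$.

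For an output swap of the $k$-th symbol $v$, solve $\rho=1$. The solution tends to $v^*$ as $\varepsilon_1,\dots,\varepsilon_{k-1}\to0$, so it is within distance less than $\varepsilon_k$ of $v^*$. By monotonicity, the two output swaps lie on opposite sides of $v^*$ in the prescribed order. Thus the abscissae increase with the steps, and we choose the $t_i$ to separate them.

Every diagram now has four lines crossing at its abscissae. Among three lines, the middle crossing belongs to the two extreme slopes. In both rows of the table, $13$ lies between $12$ and $23$, and $24$ lies between $23$ and $34$. So the slopes are monotone in the index. After a reflection if necessary, the lines start in the order $1,2,3,4$ and realize the diagram. ∎

## 3 Forcing Colors in Simple Graphs

Next, we develop a gadget that supplies monochromatic paths with prescribed relations between their colors. It uses many copies of a small graph attached to the same vertices. Since no color contains a $K_{3,3}$-minor, one of the copies must be colored as intended.

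A *pattern* is a graph $F$ with a set of *conflicts*. A conflict is a pair of vertex-disjoint edges, and every edge belongs to at least one conflict.

**Lemma 3.** *For every pattern $F$ and every $\ell\ge2$ there is a graph $F^*$, containing $V(F)$ as an independent set, with the following properties.*

1. *In every $\ell$-layer drawing of $F^*$, the ends of each edge of $F$ are joined by a monochromatic path. These paths have pairwise disjoint interiors outside $V(F)$, and the paths of conflicting edges have different colors.*
2. *Suppose that a graph containing $F$ has an $\ell$-layer drawing in general position in which all conflicting edges cross. Then it still has an $\ell$-layer drawing after the edges of $F$ are replaced by $F^*$. The old vertices keep their positions and the other edges keep their colors.*

*Proof.* For every conflict $\{e,f\}$ create three *stations*: one lies on $e$ and $f$, one on $e$ only, and one on $f$ only. Number all stations $1,\dots,S$ so that the stations of each conflict are consecutive and in this order. Give each station private edges on new vertices until it lies on exactly $\ell$ pairwise disjoint edges. The edges of $F$ and the private edges are called *threads*, and their ends are called *hubs*.

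The *core* is the graph on the stations in which two stations are adjacent if they are consecutive among the stations on some edge $e$ of $F$. One of these two lies on no other edge of $F$. Hence the ends of $e$ are the only hubs that their threads have in common.

Let $\nu$ be the number of hubs. The graph $F^*$ consists of the hubs and $2\ell\binom{\nu}{3}+1$ copies of the core. Every copy of a station is adjacent to the $2\ell$ ends of its threads. The threads themselves are not edges of $F^*$.

(1) Call a copy *bad* if, in some color, a connected subgraph of it has edges of that color to three hubs. Three bad copies with the same color and the same three hubs would give a $K_{3,3}$-minor. So some copy is not bad.

In that copy, every station has exactly two edges to hubs in each color. Suppose that a core edge along $e$ has color $c$. Its two stations reach the same two hubs in color $c$, and these must be the ends of $e$. It follows that all stations on $e$ are joined to both ends of $e$ in one common color. Conflicting edges share a station, so their colors differ. For the path of $e$, use a station that lies on no other edge of $F$.

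(2) Assign each station a point. A station on two edges of $F$ gets their crossing, and the others get generic points of their edges. Draw the private threads as short segments centered at these points, in the colors not yet present there. Choose a direction $d$ parallel to no thread, and place the $i$-th copy of station $s$ at its point displaced by $\varepsilon^{iS+s}d$.

Consider a thread $uv$. For small $\varepsilon$, the copies of its stations lie on one side of it and span nested triangles with base $uv$, in the order of their exponents. Core edges along $uv$ join the apexes of consecutive triangles. By Observation 1, these edges and the edges to $u$ and $v$ form a plane graph inside an arbitrarily thin triangle over $uv$. Give all of them the color of the thread. ∎

**Links.** To *link* a set of pattern edges with a common endpoint $v$, add $\ell-1$ disjoint edges on new vertices. Put them in conflict with each other and with every edge of the set. By Lemma 3(1), the paths of linked edges have the same color.

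Suppose that the linked edges are drawn in one color and span an angle less than $\pi$ that edges of other colors avoid near $v$. Then the new edges can be drawn in the other $\ell-1$ colors as short, pairwise crossing segments that cut off this corner. Several links at one vertex are drawn at very different distances from it.

**Ties.** Let $\ell=2$. Consider the pattern with two paths $um_1v$ and $um_2v$, each linked at its middle vertex, and with a conflict between $m_1v$ and $um_2$. We call its gadget a *tie* and write $u\sim v$. By Lemma 3, a tie has two properties:

- In every 2-layer drawing, it contains a $u$–$v$ path of each color.
- It can replace any segment $uv$ that meets no other edge except at its ends. For this, put $m_1,m_2$ slightly to one side of the segment, at one third and two thirds of its length.

A tie has five conflicts. Its core has 15 stations, and it has 26 hubs besides $u$ and $v$.

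## 4 Hardness for Two Layers

We now reduce Synchronized Wiring to GT with $\ell=2$. After defining the graph, we show that its frame confines each wire vertex to a prescribed cell. We then extract a line from each wire. Finally, we turn a solution into a drawing.

### 4.1 The Construction

Let $h=3m+5$ and $N=2h+2$. The graph $G$ consists of five copies of the following graph $G_0$. The copies share two vertices $z,w$ and are otherwise disjoint.

**The frame** has vertices $x_j$ for $-1\le j\le N+2$, and $\alpha_j,\beta_j$ for $0\le j\le N+1$.

- **(F1)** For $0\le j\le N+1$, add the ties $x_j\sim\alpha_j$, $x_j\sim\beta_j$, $\alpha_j\sim\beta_j$, $\alpha_j\sim x_{j+1}$ and $\beta_j\sim x_{j+1}$. Also add $x_{N+2}\sim z$ and $x_{N+2}\sim w$.
- **(F2)** For $0\le j\le N+1$, add the edges $x_jz$ and $x_jw$. For $0\le j\le N$, add the edges $x_j\alpha_{j+1}$, $x_j\beta_{j+1}$, $x_jx_{j+2}$ and $\beta_jw$.
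- **(F3)** Add the gadget of the linked star with center $x_{-1}$ and leaves $z,x_0,\alpha_0,\beta_0$.

**The wires.** Every wire $T$ has four vertices $a^T_j,p^T_j,q^T_j,r^T_j$ on each *level* $j=2,\dots,h$. We drop $T$ when it is clear. When $j$ is fixed, we write $a,p,q,r$ for level $j$ and $a',p',q',r'$ for level $j+1$.

- **(W1)** For $2\le j<h$, the *gap graph* $H_j^T$ has the edges
$$ap',\ ar';\qquad pa',\ pp',\ pr';\qquad qa',\ qp',\ qq',\ qr';\qquad rp',\ rq'.$$
- **(W2)** Join $x_1$ to every vertex of level 2. Join $z$ to $p_j,q_j,r_j$ for $3\le j\le h$.
- **(W3)** For $0\le i\le m$, call level $j=3i+3$ a *checkpoint*. Join $z$ to $a_j^T$ for every wire $T$. Whenever $A$ directly precedes $B$ in the order $\pi_i$ of a diagram, add the edge $a_j^Ap_{j+1}^B$.
- **(W4)** List all wires diagram by diagram, each diagram in its order $\pi_m$. Form a path of ties that visits $p_h,q_h,r_h$ of each wire in this order and ends in $x_{h+1}$. For each wire, add the tie $a_h\sim p_h$, and join $a_{h-1}$ by an edge to the successor of $r_h$ on the path.

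The graph $G$ is simple and can be computed in polynomial time.

**Lemma 4.** *$G$ has pathwidth at most 80.*

*Proof.* We treat the five copies one after another and keep $z,w,x_1,x_{h+1}$ in all bags of the current copy. For now, regard ties as edges and (F3) as a star. Sweep the frame with the bags
$$\{x_j,\alpha_j,\beta_j,x_{j+1},\alpha_{j+1},\beta_{j+1},x_{j+2}\},$$
adding $x_{-1}$ to the first one. Then sweep each diagram with bags holding two consecutive levels, that is, 32 vertices. Throughout a diagram, also keep $p_h$ of its first wire and $p_h$ of the first wire of the next diagram. All bags have at most 38 vertices.

For each tie, repeat a bag that contains its ends, adding its 26 other hubs and one copy of its core at a time. This gives at most $38+26+15=79$ vertices. The gadget (F3) is smaller than a tie and is handled in the same way. ∎

### 4.2 Properties of the Frame

In this and the next subsection, fix a 2-layer drawing of $G$ in general position. In each copy of $G_0$, let $c_{-1}$ be the common color of the four paths supplied by (F3). Define $c_0,c_1,\dots$ by $c_j\neq c_{j-1}$.

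**Lemma 5.** *The edges $x_jz$, $x_jw$, $x_j\alpha_{j+1}$, $x_j\beta_{j+1}$ and $x_jx_{j+2}$ have color $c_j$. The edge $\beta_jw$ has color $c_{j+1}$. The edges from $z$ to level $h$ have color $c_{h+1}$.*

*Proof.* Let $I_0=\{x_0\}$ and $I_j=\{x_j,\alpha_{j-1},\beta_{j-1}\}$ for $1\le j\le N+1$. Add all vertices of level $h$ to $I_{h+1}$. Let $O_j$ consist of $z,w$ and all $x_i,\alpha_i,\beta_i$ with $i>j$. Each of these sets is connected by ties. It suffices to show, by induction on $j$, that every edge between $I_j$ and $O_j$ has color $c_j$.

Consider the five sets $\{x_{j-1}\},\{\alpha_j\},\{\beta_j\},I_j,O_j$. Ties join $\alpha_j$ to $\beta_j$, and join each of them to $I_j$ and to $O_j$. Moreover, $x_{j-1}$ is joined to the other four sets in color $c_{j-1}$. For $j=0$, this follows from (F3). For $j>0$, use the tie $x_{j-1}\sim\alpha_{j-1}$ and, by induction, the edges to $\alpha_j,\beta_j,z$. An edge of color $c_{j-1}$ between $I_j$ and $O_j$ would therefore complete a $K_5$-minor. ∎

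Call the path $B_j=zx_jw$ a *barrier*. It has color $c_j$. Let $\Delta_j$ be the triangle $zx_jw$.

**Lemma 6.** *In some copy of $G_0$, the triangles $\Delta_1,\dots,\Delta_N$ are nested in this order or in its reverse.*

*Proof.* The barriers of one color, taken over all five copies, form a plane $K_{2,k}$. By Observation 1, their triangles are nested on each side of the line $zw$. Hence all but at most two of its faces are *regular*, meaning that they lie between two nested triangles. In total, at most four faces are irregular.

Let $j\in[N]$. The ties of (F1) give a path of color $c_{j+1}$ from $x_{j-1}$ through $x_j$ to $x_{j+1}$. It meets the barriers of this color only in its ends. So $B_{j-1}$ and $B_{j+1}$ bound a face, and this face contains $x_j$. An irregular face arises in this way for at most one copy. Choose a copy in which all these faces are regular.

In this copy, $\Delta_{j-1}$ and $\Delta_{j+1}$ are nested, and $x_j$ lies inside the larger one. Every barrier has just one face on each side. So the triangles of even index form a monotone chain, and so do those of odd index. If one chain increased and the other decreased, then for $j=1$ or $j=2$ we would have both $x_j\in\Delta_{j+1}$ and $x_{j+1}\in\Delta_j$, which is impossible. Hence either $x_j\in\Delta_{j+1}$ for all $j\in[N]$, or $x_j\in\Delta_{j-1}$ for all $j\in[N]$. ∎

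From now on we work in this copy. The barriers $B_1,\dots,B_N$ cut the plane into *cells* $C_0,\dots,C_{N-1}$. The cell $C_j$ is bounded by $B_j$ and $B_{j+1}$, with indices modulo $N$. As $N$ is even, the colors alternate cyclically. Let $W_j$ be the region between $B_j$ and $B_{j+2}$ that contains $C_j$ and $C_{j+1}$. The faces formed by those of $B_1,\dots,B_N$ that have color $c$ are the regions $W_j$ with $c_j=c$.

**Lemma 7.** *Every vertex of level $j$ lies in $C_j$. Every edge between levels $j$ and $j+1$ has color $c_j$, and the edge of (W4) that ends in $x_{h+1}$ has color $c_{h-1}$.*

*Proof.* An edge between two wire vertices stays in one face formed by the barriers of its color. So its ends lie in equal or consecutive cells, and an edge from $C_j$ to $C_{j+1}$ has color $c_j$. In the same way, a vertex of level 2 lies in one of $C_{-1},C_0,C_1,C_2$, because it is adjacent to $x_1$. A vertex of level $h$ is connected to $x_{h+1}$ by ties, and thus in color $c_h$. It therefore lies in $C_h$ or $C_{h+1}$.

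Every wire vertex lies on a path $v_2,\dots,v_h$ with $v_j$ on level $j$. Modulo $N=2h+2$, the only way from $\{-1,0,1,2\}$ to $\{h,h+1\}$ in $h-2$ steps of length at most one is $2,3,\dots,h$. Hence $v_j\in C_j$. Finally, an edge of color $c_h$ starting in $C_{h-1}$ stays in $W_{h-2}$ and cannot reach $x_{h+1}$. ∎

**A change of coordinates.** The vertices $x_1,\dots,x_N$ and all wire vertices lie on one side of the line $zw$. Choose coordinates in which $z=(0,0)$ and this side is $Y>0$, and apply the projective map
$$(X,Y)\mapsto(\pm X/Y,\ 1/Y).$$
It maps segments to segments. The edge from a vertex to $z$ becomes the upward vertical *ray* of that vertex. Write $\xi(v)$ for the new abscissa of $v$, and put $\xi_j=\xi(x_j)$. By Lemma 6, we can choose the sign so that $\xi_1<\dots<\xi_N$.

**Lemma 8.** *Suppose that a vertex of $H_j^T$ has a ray of color $c_j$. Then the level-$j$ vertices of $T$ have abscissae in $(\xi_j,\xi_{j+1})$, and its level-$(j+1)$ vertices have abscissae in $(\xi_{j+1},\xi_{j+2})$.*

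*Proof.* We argue in the original plane. By Observation 1, the edge $x_jx_{j+2}$ splits $W_j$ into the triangles $Z=zx_jx_{j+2}$ and $Z'=wx_jx_{j+2}$. All their sides have color $c_j$. In this color, $x_{j+1}$ is connected to $w$ through $\beta_{j+1}$, so $x_{j+1}\in Z'$. Thus $B_{j+1}$ meets $Z$ only along the edge $zx_{j+1}$, and this edge separates $Z\cap C_j$ from $Z\cap C_{j+1}$.

A vertex in $W_j$ with an edge of color $c_j$ to $z$ lies in $Z$. The graph $H_j^T$ is connected and has color $c_j$, so all of it lies in $Z$. Lemma 7 now gives the claim. ∎

### 4.3 From Wires to Lines

We show that the triangles $a_jp_{j+1}r_{j+1}$ of a wire overlap so that their angles widen from left to right. A line through the first angle then passes through all later ones.

Let $vs$ and $vt$ be edges of a gap graph $H_j^T$, with $v$ on level $j$, and suppose that $s$ and $t$ have rays of color $c_j$. By Lemma 8 we may assume $\xi(v)<\xi_{j+1}<\xi(s)<\xi(t)$. The ray of $s$ misses $vt$, so $s$ lies above $vt$. Let $R(v;s,t)=R(v;t,s)$ be the region consisting of the triangle $vst$ and the vertical half-strip above the segment $st$. Its boundary is the cycle $zsvt$, which has color $c_j$. This gives three facts.

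- **(R1)** A level-$j$ vertex of $T$ in $R(v;s,t)$ lies inside the triangle $vst$. It is therefore to the right of $v$ and below the edge $vs$.
- **(R2)** Any other vertex with a ray of color $c_j$ lies in $R(v;s,t)$ if and only if its abscissa is between $\xi(s)$ and $\xi(t)$.
- **(R3)** A connected subgraph of color $c_j$ that avoids $z,s,v,t$ lies entirely inside or entirely outside $R(v;s,t)$.

**Lemma 9.** *For every wire and every $2\le j<h$:*

1. *the rays of $p_{j+1},q_{j+1},r_{j+1}$ have color $c_j$, and $\xi(q_{j+1})$ is between $\xi(p_{j+1})$ and $\xi(r_{j+1})$;*
2. *the vertices $p_j,q_j,r_j,a_{j+1}$ lie in $R(a_j;p_{j+1},r_{j+1})$;*
3. *$\xi(a_j)<\xi(p_j)<\xi(q_j)<\xi(r_j)$.*

*Proof.* We use downward induction on $j$. First let $j=h-1$. The three rays have color $c_{h+1}=c_{h-1}$ by Lemma 5. In this color, (W4) supplies two disjoint paths. One goes from $p'$ through $q'$ to $r'$. The other goes from $a$ to the successor of $r'$, along the ties to $x_{h+1}$, and then to $z$. Their ends alternate on the cycle $zp'ar'$, so the paths lie on different sides of it. By Lemma 8, $x_{h+1}$ is outside $R(a;p',r')$. Hence $q'$ is inside, and (R2) gives (1).

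Now assume (1) for some $j$. By (R2), $q'\in R(a;p',r')$. The edges $q'q$, $q'r$, $qa'$ and $a'p$ connect $q'$ to $p,q,r,a'$, so (R3) gives (2). In particular, $\xi(a)<\xi(p)$.

Similarly $q'\in R(p;p',r')$, so its neighbor $q$ lies in this region as well, and $\xi(p)<\xi(q)$.

By (R2), $r'$ is outside $R(r;p',q')$, and hence so is its neighbor $q$. Both $q$ and $r$ are adjacent to $p'$ and $q'$, and both lie below the line $p'q'$. By Observation 1, $r$ is inside the triangle $qp'q'$. Thus $\xi(q)<\xi(r)$, which proves (3).

Finally, let $j\ge3$. By (2) and (R1), the rays of $p,q,r$ cross an edge of color $c_j$, so they have color $c_{j-1}$. Together with (3), this is (1) for $j-1$. ∎

**Lemma 10.** *If $G$ has a 2-layer drawing, then the instance of Synchronized Wiring is positive.*

*Proof.* Fix a wire. For $2\le j\le h-2$, let $U_j$ be the line through $a_j,p_{j+1}$ and let $V_j$ be the line through $a_j,r_{j+1}$, both viewed as functions. By Lemma 9, we have $V_j<U_j$ to the right of $a_j$. The vertices $p_j,r_j,a_{j+1}$ lie strictly between these two lines, since they lie in $R(a_j;p_{j+1},r_{j+1})$ to the left of $p_{j+1}$.

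For $j\le h-3$, the affine function $U_{j+1}-U_j$ is therefore negative at $\xi(a_{j+1})$ and positive at the larger abscissa $\xi(p_{j+1})$. So it is positive on $[\xi_{j+2},\infty)$. In the same way, $V_{j+1}-V_j$ is positive at $\xi(a_{j+1})$ and negative at $\xi(r_{j+1})$, and hence negative on $[\xi_{j+2},\infty)$. The line $L_T=U_2$ thus satisfies
$$V_j(\xi_{j+1})\le L_T(\xi_{j+1})\le U_j(\xi_{j+1})\qquad(2\le j\le h-2).\tag{$*$}$$

Let $j=3i+3$ be a checkpoint and put $t_i=\xi_{j+1}$. In every wire, $a_j$ lies below the edge $a_{j-1}p_j$, so its ray has color $c_j$.

Suppose that $A$ directly precedes $B$ in $\pi_i$. The triangle $za_j^Br_{j+1}^B$ has color $c_j$ and contains $p_{j+1}^B$. By the edge of (W3), it also contains $a_j^A$. Hence
$$\xi(a_j^B)<\xi(a_j^A)<\xi_{j+1}<\xi(p_{j+1}^B).$$
The ray of $a_j^A$ cannot cross the edge $a_j^Bp_{j+1}^B$. So $a_j^A$ lies in the triangle $za_j^Bp_{j+1}^B$, which also has color $c_j$. Its neighbor $r_{j+1}^A$ lies there too. Thus $V_j^A(t_i)>U_j^B(t_i)$, and $(*)$ gives $L_A(t_i)>L_B(t_i)$. ∎

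### 4.4 From Lines to a Drawing

For the converse, we draw each wire very close to its line and put the frame underneath.

**Lemma 11.** *If the instance of Synchronized Wiring is positive, then $G$ has a 2-layer drawing.*

*Proof.* We first draw $G_0$ with $z$ and $w$ at infinity, so that their edges are upward and downward vertical rays. Ties are drawn as uncrossed segments, and (F3) as a star of color $c_{-1}$. We use the colors of Lemmas 5 and 7. The edges from $x_1$ to level 2 get $c_1$, the rays of $p_j,q_j,r_j$ get $c_{j-1}$, and the ray of $a_j$ at a checkpoint gets $c_j$.

**Abscissae.** Shift the lines of each diagram vertically so that, over $[t_0,t_m]$, the diagrams lie below one another in their listed order. Choose $\xi_{-1}<\dots<\xi_{N+2}$ with $\xi_{3i+4}=t_i$ so that, over $[\xi_1,\xi_{h+1}]$, lines cross only inside the intervals $(\xi_{3i+5},\xi_{3i+6})$ with $0\le i<m$. Each of these intervals contains at most one crossing, and it involves two vertically consecutive lines.

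Place level $j$ in $(\xi_j,\xi_{j+1})$ as follows. Order the wires from top to bottom by their lines at $\xi_j$. From left to right, place $a_j,p_j,q_j,r_j$ of the first wire, then those of the second, and so on. If two lines cross in this interval, let the crossing separate their two quadruples. If $j$ is a checkpoint, move all vertices $a_j$ to the left of the other vertices of the level, and reverse their order.

**A single wire.** After a shear and a translation, $L_T$ is the horizontal axis. Consider $H_j^T$, and suppose first that $a,p,q,r$ lie on the axis. Choose heights for level $j+1$ so that:

- $p'$ is above the axis, and $a'$ is inside the triangle $pqp'$;
- $q'$ is below the axis, and $r'$ is so low that $q'$ lies above the line $qr'$.

Then $H_j^T$ together with the rays of $a,p',q',r'$ is plane, and $H_j^T$ lies in the wedge between the lines $ap'$ and $ar'$. For $j=h-1$, the ties $a'\sim p'$, $p'\sim q'$ and $q'\sim r'$ are uncrossed as well.

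Put level 2 on the axis, and multiply the heights of each level $j\ge3$ by $\delta_j$, where $0<\delta_3\ll\dots\ll\delta_h\ll1$. After vertical rescaling, every $H_j^T$ is an arbitrarily small perturbation of the drawing just described. It remains plane and lies arbitrarily close to $L_T$.

**Several wires.** The gap graphs $H_j^T$, their rays, and the other edges between levels $j$ and $j+1$ lie over $(\xi_j,\xi_{j+2})$. For different $j$ of equal color these ranges are disjoint, so we can check each $j$ separately.

- *Gap graphs.* Two lines do not cross over the common range of their gap graphs. Indeed, at a crossing on level $j+1$ one gap graph has already ended, and at a crossing on level $j$ one has not yet begun. So the gap graphs are disjoint.
- *Rays on level $j+1$.* Every wire whose line is higher at the abscissa of the ray comes earlier on that level. Its gap graph ends further left.
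- *Rays at a checkpoint $j$.* Every higher wire begins further right.
- *Edges $a_j^Ap_{j+1}^B$ of (W3) and (W4).* No lines cross over $[\xi_j,\xi_{j+2}]$, and $L_A,L_B$ are consecutive there. The edge runs between these lines, below the wedge of $A$ and above the wedge of $B$. Rays of $A$ and of higher wires start above it. Rays of $B$ and of lower wires lie outside its range of abscissae, apart from common endpoints. The tie $r_h^A\sim p_h^B$ is uncrossed for the same reasons.

**The frame.** Give $x_j$ the abscissa $\xi_j$, and give $\alpha_j,\beta_j$ the abscissa $(\xi_j+\xi_{j+1})/2$. Put $x_{-1},x_0,\alpha_0,x_1,\alpha_1,\dots$ on a strictly convex chain. Up to $x_{h+1}$, the chain runs far below all wires. It then rises so steeply that $x_h\alpha_{h+1}$ passes above level $h$. Successively place each $\beta_j$ below $\alpha_j$, so low that the edge $x_{j-1}\beta_j$ passes below $x_j$ and, if $j\ge1$, below $\beta_{j-1}$.

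Apart from the two rays at $x_{N+2}$, the ties of (F1) lie between the chains $x_0\alpha_0x_1\cdots$ and $x_0\beta_0x_1\cdots$. All other frame edges run outside this region. Over the open interval $(\xi_j,\xi_{j+2})$, the frame edges of color $c_j$ all start at $x_j$, except for the downward ray from $\beta_{j+1}$. Hence no two frame edges of equal color cross.

For $1\le j\le h-1$, the non-vertical frame edges over this interval that have color $c_j$ lie below the wires. The edges from $x_1$ to level 2 lie above $x_1x_3$, and the interval $(\xi_1,\xi_3)$ contains no other wire edge of color $c_1$. The edge and the tie of (W4) that end in $x_{h+1}$ lie below the last wire and above $x_{h-1}x_{h+1}$. Finally, $x_h\alpha_{h+1}$ and $x_hx_{h+2}$ pass above all ties of (W4), and no wire edge of their color lies to the right of $\xi_h$.

**Finishing the drawing.** Put five copies of this drawing side by side, and move $z,w$ to $(0,K)$ and $(0,-K)$. For large $K$, the rays become almost vertical segments, and no monochromatic crossing or crossing of a tie arises. Draw the patterns of the ties and the link of (F3) as in Section 3. Apply Lemma 3(2) to each pattern in turn, perturbing to general position each time. ∎

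Lemmas 2, 4, 10 and 11, together with membership in $\exists\mathbb R$, prove our first theorem.

**Theorem 1.** *Geometric Thickness is $\exists\mathbb R$-complete for $\ell=2$ layers and simple graphs of pathwidth at most 80.*

## 5 Hardness for More Layers

To add a layer, we separate two new vertices from each other in all colors but one. We then use the remaining color to shield every vertex of the old graph from its neighbors.

**Lemma 12.** *Fix $\ell\ge2$. From a graph $G$ one can compute in polynomial time a graph $G'$ that has an $(\ell+1)$-layer drawing if and only if $G$ has an $\ell$-layer drawing. The pathwidth of $G'$ exceeds that of $G$ by at most a constant depending on $\ell$.*

*Proof.* Add two vertices $n^+,n^-$ to $G$. Then add the gadgets of the following patterns, with links and gadgets built for $\ell+1$ layers.

- The *global pattern* has a triangle $P_cQ_cR_c$ for each $c\in[\ell]$, with all corners adjacent to $n^+$ and $n^-$. At each corner, every two of its four edges are linked. For $c<c'$, the edges $Q_cR_c$ and $P_{c'}R_{c'}$ are in conflict.
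- The *local pattern* of a vertex $v\in V(G)$ has two new vertices $m_1^v,m_2^v$, each adjacent to $v,n^+,n^-$. The two edges at $v$ are linked. At $m_i^v$, the edge to $v$ is linked with the edge to $n^+$, and separately with the edge to $n^-$.

Each gadget has size bounded in terms of $\ell$, and its only vertices shared with the rest of $G'$ are among $n^+,n^-$ and one vertex of $G$. This gives the pathwidth bound.

Suppose that $G'$ has an $(\ell+1)$-layer drawing. By Lemma 3(1), there are $\ell$ different colors in which the global gadget contains a subdivision of $K_5$ minus the edge $n^+n^-$. In each local gadget, the paths of the six original pattern edges have one common color and connect $n^+$ to $n^-$. This must be the remaining color. If an edge $uv$ of $G$ had that color, then the sets
$$\{n^+\},\ \{n^-\},\ \{v\}\qquad\text{and}\qquad\{m_1^v\},\ \{m_2^v\},\ \{u,m_1^u\}$$
would form a $K_{3,3}$-minor in it. So $G$ uses at most $\ell$ colors.

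Conversely, take an $\ell$-layer drawing of $G$ whose vertices have distinct abscissae. Put $m_1^v,m_2^v$ at $v+(\mp\delta^2,\delta)$. For small $\delta$, the triangle $vm_1^vm_2^v$ meets the drawing only in $v$, and these triangles lie in disjoint vertical strips. Shrink everything into a tiny neighborhood of the origin, and put $n^\pm=(0,\pm1)$. The six original edges of all local patterns then form a plane graph, which gets color $\ell+1$.

Draw $P_c,Q_c,R_c$ at $(-2,2)$, $(2,2)$, $(0.1,0.5)$, shifted to the right by $c\delta$. Their nine edges form a plane graph that avoids the origin, and they get color $c$. For $c<c'$, the edges $Q_cR_c$ and $P_{c'}R_{c'}$ cross. After a perturbation, all links can be drawn as in Section 3, and Lemma 3(2) gives a drawing of $G'$. ∎

Applying Lemma 12 repeatedly to the graphs of Theorem 1 proves our second theorem.

**Theorem 2.** *For every fixed $\ell\ge2$ there is a constant $k_\ell$ such that Geometric Thickness with $\ell$ layers is $\exists\mathbb R$-complete on simple graphs of pathwidth at most $k_\ell$.*

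## 6 Concluding Remarks

On graphs of bounded pathwidth, thickness can be computed in linear time, while geometric thickness is $\exists\mathbb R$-complete. Depian et al. [3] suggested that the treewidth question depends on whether such graphs always have drawings with suitable combinatorial structure. Our result shows that, unless $\mathsf{NP}=\exists\mathbb R$, no such structure can provide short, efficiently checkable certificates.

We have not optimized the constant 80. Every graph of treewidth at most 4 has a 2-layer drawing [5], and it would be interesting to find the smallest width at which hardness begins. Our graphs contain long paths, many disjoint cycles and vertices of large degree. The reduction therefore does not address treedepth, the feedback vertex number or bandwidth. For bandwidth, one would have to do without the common apex $z$, which makes the edges of the fan concurrent.
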